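\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[The least degree of a Morse tree]{The least degree of a polynomial with a given Morse tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The topological type of a generic proper function on the plane is recorded by a labeled tree, its Morse tree. Arnold asked which of these trees occur for polynomials of a given degree.

For every tree with $N$ critical points we determine the least such degree up to a factor $O(\log^{5/2}N)$. The answer is a simple count of the changes of direction along paths from the root. The polynomials we construct have no additional critical points, and their critical values come in the prescribed order. We deduce that a uniformly random tree has least degree $N^{1/2+o(1)}$, although some trees require degree of order $N$. For trees without local maxima, a class that contains the lemniscate trees, we find the least degree up to a factor of two.
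\end{abstract}

\maketitle

\section{Introduction}

The first part of Hilbert's sixteenth problem concerns one level curve of a real polynomial. V.I. Arnold \cite{Arnold06,Arnold07} proposed to consider all level curves at once, and to classify generic polynomials in two variables up to changes of coordinates in the domain and range. His program has two halves. The first is to describe and count the topological types of \emph{smooth} Morse functions. L. Nicolaescu \cite{Nic} found their generating function, and precise asymptotics were recently obtained in \cite{DELM}. The second is to decide which types are \emph{realized by polynomials of a given degree}.

For the special functions $|p(z)|^2$, with $p$ a complex polynomial, F. Catanese and M. Paluszny \cite{CatPal} solved the realization problem in terms of lemniscate trees. M. Epstein, B. Hanin and E. Lundberg \cite{EHL} began a probabilistic study of Arnold's program within that class, and they point out \cite[Remark 3]{EHL} that the realization problem for general polynomials is open. There are classifications in low degree, such as V. Vassiliev's for quartics \cite{Vas}. Related graphs have been realized by algebraic domains \cite{BPS,Savi}, where the domain is part of the construction. Degree bounds for approximating a smooth hypersurface in terms of its metric geometry are given in \cite{LS}. We are not aware of an earlier estimate for the degree needed to realize a general type of Morse function in terms of the type alone, apart from the lower bounds that follow from B\'ezout's theorem.

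In this paper we solve the realization problem up to a polylogarithmic factor in the degree, for every type. We then answer its probabilistic version, in which the type is chosen uniformly at random.

\subsection{Morse trees}
A \emph{landscape} is a smooth function $f:\R^2\to\R$ that tends to $+\infty$ at infinity and has finitely many critical points, all nondegenerate and with distinct values. Their number $N$ is odd. Collapse each connected component of each level set to a point, and add one point for infinity. The result is a tree. Label its vertices $1,\dots,N$ in increasing order of critical value, and give infinity the label $N+1$. Every vertex is a \emph{leaf} (degree one) or a \emph{node} (degree three), and every node has both a lower and a higher neighbor. Nodes correspond to saddles. Labeled trees with these properties are called \emph{Morse trees}, and we write $MT_N$ for the set of those with $N+1$ vertices. They classify generic functions on the sphere \cite{Nic}, and we take the Morse tree of a landscape as its topological type.

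For $\Gamma\in MT_N$, let $\deg\Gamma$ be the least degree of a polynomial landscape with Morse tree $\Gamma$. B\'ezout's theorem, applied to the partial derivatives, gives
\begin{equation}\label{eq:bezout}
\deg\Gamma\ge 1+\sqrt N .
\end{equation}

Root $\Gamma$ at the leaf $N+1$ and direct the edges away from the root. An edge is \emph{rising} or \emph{falling} according as the label increases or decreases along it. The \emph{branch} of an edge consists of that edge and everything beyond it. A \emph{reversal} is a rising edge whose parent edge is falling, or a falling edge whose parent edge is rising. The \emph{depth} of a reversal $e$ is the largest number of reversals on a directed path that begins with $e$. Thus a reversal of large depth leads into a long sequence of nested rims and moats of the landscape. Let $n_r$ be the number of reversals of depth exactly $r$, and put
\[
D(\Gamma)=\max\Bigl\{\sqrt N,\ \max_{r\ge1}\, r\sqrt{n_r}\Bigr\}.
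\]
Reversals of equal depth have disjoint branches. Hence $rn_r\le N$ and $D(\Gamma)\le N$.

\subsection{The degree of a Morse tree}
Throughout, $N\ge3$, and $C,c$ denote positive absolute constants that may change from line to line.

\begin{thm}\label{thm:main}
Every $\Gamma\in MT_N$ satisfies
\[
\tfrac1{160}\,D(\Gamma)\le\deg\Gamma\le C\,D(\Gamma)\,(\log N)^{5/2}.
\]
\end{thm}

In other words, up to the logarithmic factor there are just two obstructions to realizing a type in degree $d$. It can have only $O(d^2)$ critical points, and for each $r$ it can have only $O(d^2/r^2)$ disjoint nests of $r$ rims and moats.

A tree consisting of one path with $r$ reversals, and a leaf attached to each of its nodes, has $D\asymp\max(\sqrt N,r)$. So every order of growth between $\sqrt N$ and $N$ occurs, up to logarithms. Our second result says that almost all trees are at the bottom of this range.

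\begin{thm}\label{thm:random}
Let $\Gamma_N$ be uniformly distributed on $MT_N$. With probability at least $1-1/N$,
\[
\sqrt N<\deg\Gamma_N\le C\sqrt N\,(\log N)^3 .
\]
\end{thm}

The trees without reversals are the types of landscapes without local maxima. For these no logarithm is needed.

\begin{thm}\label{thm:lem}
If $\Gamma\in MT_N$ has no reversals, then
\[
1+\sqrt N\le\deg\Gamma\le 2\bigl\lceil\sqrt{N+1}\,\bigr\rceil .
\]
\end{thm}

The nodes of such a tree, ordered from the highest down, form a lemniscate tree in the sense of \cite{CatPal,EHL}, and every lemniscate tree arises in this way. A lemniscate tree with $n$ vertices is the type of $|p|^2$ for a complex polynomial $p$ of degree $n+1$, so of a real polynomial of degree $2n+2$. By Theorem \ref{thm:lem}, the same configuration of saddles already occurs in degree $2\lceil\sqrt{2n+2}\,\rceil$.

\begin{remark}
The quantity $D(\Gamma)$ depends only on which edges rise and which fall. Reordering the critical values in any admissible way therefore changes the least degree by at most a factor $C(\log N)^{5/2}$. This is an approximate two-variable form of a theorem of C. Davis \cite{Davis}, by which a polynomial in one variable can have any alternating sequence of critical values.
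\end{remark}

\begin{remark}
We do not know whether the logarithmic factor in Theorem \ref{thm:main} can be removed. The proof of the lower bound uses an inequality for plane curves, and we make no claim in three or more variables.
\end{remark}

\subsection{Outline of the paper}
The lower bound in Theorem \ref{thm:main} is proved in \S\ref{S:lower}. The classical approach, an auxiliary curve through prescribed points, does not restrict nests of depth $o(d)$; see \cite[Lemma 8]{OK}. The difficulty is that the auxiliary curve may close up inside a nest instead of crossing it. We choose the curve by the Borsuk--Ulam theorem, as in the polynomial method of Guth and Katz \cite{GK}, and use Arnold's inequalities to show that it must cross many nests.

The upper bound is proved in \S\ref{S:upper}. We encode $\Gamma$ by a planar graph with heights and draw that graph in a small grid. The recursive drawing follows the VLSI layouts of Leiserson and Valiant \cite{Lei,Val}. We then turn the resulting function on the grid into a polynomial without creating critical points. Theorem \ref{thm:random} is proved in \S\ref{S:random}, and is the only result that relies on \cite{DELM}. Theorem \ref{thm:lem} is proved in \S\ref{S:lem}.

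\section{Curves that cross many annuli: the lower bound in Theorem \ref{thm:main}}\label{S:lower}

A set \emph{crosses} a closed annulus $A\subset\R^2$ if it contains a path in $A$ joining the two boundary circles.

\begin{prop}\label{prop:cross}
Let $A_1,\dots,A_m\subset\R^2$ be disjoint closed annuli, each bounded by two smooth ovals of real algebraic curves. There is a nonzero real polynomial $Q$ of degree at most $4\sqrt m$ whose zero set crosses at least $m/4$ of them.
\end{prop}

We first deduce the lower bound. Let $P$ be a polynomial landscape of degree $d$ with Morse tree $\Gamma$. By \eqref{eq:bezout}, $n_1\le N<d^2$. Fix $r\ge2$ with $m:=n_r\ge1$. For each reversal $e$ of depth $r$, choose a directed path that begins with $e$, contains $r$ reversals, and ends with the last of them. Choose interior points of its first and last edges. They correspond to two nested level curves of $P$, which bound an annulus $A_e$. These $m$ annuli are disjoint, because the branches are.

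Let $Q$ be given by Proposition \ref{prop:cross}. We may assume that $Q$ is squarefree. Its degree $k$ satisfies $k\le4\sqrt m\le4d$. In each crossed annulus choose a simple crossing path in $\{Q=0\}$. Its projection to $\Gamma$ passes through the $r-1$ vertices at which the tree path changes direction, and it first reaches them in their order. So the crossing path contains $r+1$ points, in order, between which $P$ alternately strictly increases and strictly decreases.

This remains true for $\widetilde P=P+\ell$ if $\ell$ is a small linear function. Choose $\ell$ so that $\widetilde P$ is nonconstant on every irreducible component of the complex curve $Q=0$. Then $\widetilde P$ has at least $r-1$ interior local extrema on each crossing path. The Jacobian $\widetilde P_xQ_y-\widetilde P_yQ_x$ vanishes at each of them, whether or not it is a singular point of the curve. By the choice of $\ell$, the Jacobian has no factor in common with $Q$. B\'ezout's theorem gives
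\[
\frac m4\,(r-1)\le k(k+d)\le 20\,d\sqrt m .
\]
Hence $r\sqrt{n_r}\le160\,d$, as required. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:cross}}
An oval is \emph{nonempty} if it encloses another oval of the same curve. We use the following consequence of Arnold's inequalities, obtained by adding the bounds for even and for odd ovals; see \cite{Arnold71} and the surveys \cite{Viro,DK}.
\begin{quote}
\emph{A nonsingular real projective plane curve of degree $2\kappa$ has at most $(\kappa-1)(\kappa-2)+1$ nonempty ovals.}
\end{quote}

The polynomials of degree at most $2\kappa$ form a space of dimension $(\kappa+1)(2\kappa+1)$. Let $\kappa\ge1$ be minimal such that this exceeds $3m$. Then $\kappa(2\kappa-1)\le3m$, and so
\begin{equation}\label{eq:kappa}
2\kappa\le4\sqrt m,\qquad (\kappa-1)(\kappa-2)+1\le 3m/2 .
\end{equation}
Let $S$ be the unit sphere of this space for some Euclidean norm.

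\step{Step 1.} A \emph{ring} of $Q$ in $A_i$ is a noncontractible simple closed curve in the interior of $A_i$ on which $Q$ does not vanish. If $\{Q=0\}$ does not cross $A_i$, then $Q$ has a ring in $A_i$. Indeed, $\{Q=0\}\cap A_i$ has finitely many components, each compact and path connected. Take a smooth function equal to $0$ on the inner boundary and on the components that meet it, and equal to $1$ on the outer boundary and on the other components. A regular level set of this function between $0$ and $1$ contains a ring.

Let $U_{ij}^\pm$ be the set of $Q\in S$ that have $j$ disjoint rings in $A_i$ on which the signs of $Q$ alternate, the outermost sign being $\pm$. These sets are open and proper, and $U^-_{ij}=-U^+_{ij}$. Moreover,
\begin{equation}\label{eq:prepend}
U^+_{ij}\cap U^-_{ij}\subset U^+_{i,j+1}\cup U^-_{i,j+1}.
\end{equation}
To see this, note that the outermost rings of the two systems have opposite signs. They are therefore disjoint, so one of them encloses the other system and can be added to it.

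\step{Step 2.} The functions
\[
\varphi_{ij}(Q)=\dist(Q,S\setminus U^+_{ij})-\dist(Q,S\setminus U^-_{ij}),\qquad 1\le i\le m,\quad 1\le j\le3,
\]
are continuous and odd. Since $\dim S\ge3m$, the Borsuk--Ulam theorem gives a common zero $Q$. For each $i,j$, this $Q$ lies in both of the sets $U^\pm_{ij}$ or in neither.

Suppose that $\{Q=0\}$ does not cross $A_i$. By Step 1, $Q$ lies in one of $U_{i1}^\pm$, and hence in both. Applying \eqref{eq:prepend} three times, we find four rings in $A_i$ with alternating signs.

\step{Step 3.} Perturb $Q$ to a polynomial of degree exactly $2\kappa$ that defines a nonsingular projective curve and has the same signs on all these rings. Any two consecutive rings are separated by an oval of this curve. Each uncrossed annulus thus contains three nested ovals, two of which are nonempty. By \eqref{eq:kappa} and Arnold's inequalities, at most $3m/4$ of the annuli are uncrossed. \hfill$\square$

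\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{S:upper}

We identify Morse trees by the following lemma. Its proof is the leaf-peeling argument that Carr, Snoeyink and Axen \cite{CSA} use to compute contour trees.

\begin{lem}\label{lem:recog}
Let $T$ and $\Gamma$ be trees on the same finite set of integers. Suppose that each vertex has the same number of lower neighbors, and the same number of higher neighbors, in both trees. Suppose also that for each edge $uv$ of $\Gamma$ with $u<v$, the path from $u$ to $v$ in $T$ stays in $[u,v]$. Then $T=\Gamma$.
\end{lem}

\begin{proof}
Let $u$ be a leaf of $\Gamma$ with neighbor $v$. By symmetry we may assume $v>u$. For each $t$, the forests induced by $T$ and $\Gamma$ on the vertices $\le t$ have equally many edges, and hence equally many components. Each component of the second lies in a component of the first, so the components are the same. Now $u$ is also a leaf of $T$ with a higher neighbor. In either tree, that neighbor is the least $t\ge u$ for which $u$ is not isolated in the induced forest. So it is $v$. Deleting $u$ preserves the hypotheses, and we conclude by induction.
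\end{proof}

Let $m\ge3$, $\Lambda=\Z^2\cap[-m,m]^2$ and $H=(2m+1)^2$. A \emph{lattice landscape of size $m$} is a function $h:\Z^2\to\Z$ with three properties:
\begin{itemize}
\item it maps $\Lambda$ bijectively onto $\{1,\dots,H\}$;
\item $h(i,j)=H+i^2+j^2$ outside $\Lambda$;
\item no unit square is \emph{alternating}, that is, has both ends of one diagonal higher than both ends of the other.
\end{itemize}
Each lattice point has four neighbors, and neighbors have distinct values. A lattice point is \emph{critical} if it is a local extremum of $h$ both in its row and in its column. It is then a minimum, a maximum or a saddle.

\begin{prop}\label{prop:lattice}
For each $\Gamma\in MT_N$ there is a lattice landscape $h$ of size $m\le CD(\Gamma)(\log N)^{3/2}$ whose critical points $p_1,\dots,p_N$, listed in increasing order of $h$, have the following properties.
\begin{itemize}
\item[(a)] The point $p_v$ is a minimum, a maximum or a saddle according as $v$ is a leaf below its neighbor, a leaf above its neighbor, or a node.
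\item[(b)] If a node $v$ has two lower neighbors, the two higher neighbors of $p_v$ are joined by a lattice path on which $h>h(p_v)$. If it has two higher neighbors, the two lower neighbors of $p_v$ are joined by a lattice path on which $h<h(p_v)$.
\item[(c)] For each edge $uv$ of $\Gamma$ with $u<v$, the points $p_u$ and $p_v$ are joined by a lattice path on which $h<h(p_{v+1})$, and by one on which $h>h(p_{u-1})$.
\end{itemize}
In (c), $p_{N+1}$ is the point at infinity, and an inequality is void if the index in it is not in $\{1,\dots,N\}$.
\end{prop}

\begin{prop}\label{prop:poly}
For each lattice landscape $h$ of size $m$ there is a landscape $F$ such that:
\begin{itemize}
\item[(i)] the critical points of $F$ are those of $h$, and are of the same kinds;
\item[(ii)] $|F-h|<1/4$ on $\Z^2$, and $F$ is strictly monotone along every lattice edge;
\item[(iii)] some polynomial landscape of degree at most $Cm\log m$ has the same Morse tree as $F$.
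\end{itemize}
\end{prop}

These propositions give the upper bound as follows. Let $T$ be the Morse tree of $F$. By (i) and (ii), its vertex $v$ corresponds to $p_v$. If a saddle of a landscape has two higher neighbors in the tree, then the two ascending sectors at that saddle lie in different components of the strict superlevel set. The same holds with the directions reversed. So by (a), (b) and (ii), each vertex has the same numbers of lower and of higher neighbors in $T$ as in $\Gamma$. The projection to $T$ of a path in the plane contains the tree path between its endpoints. Hence (c) and (ii) give the remaining hypothesis of Lemma \ref{lem:recog}, and $T=\Gamma$. Since $D(\Gamma)\le N$, we have $\log m\le C\log N$, and (iii) yields
\[
\deg\Gamma\le Cm\log m\le CD(\Gamma)(\log N)^{5/2}.
\]
It remains to prove the two propositions.

\subsection{Proof of Proposition \ref{prop:lattice}}
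Write $D=D(\Gamma)$.

\step{Step 1: a planar graph with heights.}
Embed $\Gamma$ in the plane and walk once around it, starting and ending at the root. The walk visits each node three times and each leaf other than the root once. Place the visits in order on a horizontal line, and join consecutive visits by \emph{axis edges}. Each edge of $\Gamma$ gives two axis edges. We call the two visits of the root the \emph{ends}. For any other leaf $v$, let $p_v$ be its visit.

At a node $v$, two of the three edges lead to the same side, both lower or both higher. Call them the \emph{twins}, and let $p_v$ be the visit of $v$ that occurs between the twins. At least one twin is directed away from $v$, and we \emph{mark} one such twin. If there is only one choice, the marked edge is a reversal. If there are two, we mark one whose branch is no larger than the other, and call it \emph{light}.

The excursion of the walk into the branch of the marked edge runs between two visits of $v$. One is $p_v$; call the other $q_v$. Join $p_v$ to $q_v$ by two semicircles, one above the line and one below it. Any two excursions are nested or disjoint, so we obtain a plane graph $G$.

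Give $p_v$ the height $v$. Give the other two visits of a node $v$ distinct heights in $(v,v+\frac14)$ if the twins lead lower, and in $(v-\frac14,v)$ if they lead higher. Regard the ends as higher than everything else. Then:
\begin{itemize}
\item each visit of a node $v$ other than $p_v$ has one higher and one lower neighbor along the axis;
\item at $p_v$, for a node $v$, both axis edges go down and both semicircles go up if the twins lead lower, and the opposite holds if they lead higher.
\end{itemize}

We claim that, for $v\le N$, all visits of $v$ are connected within the part of $G$ of height less than $v+\frac12$. We use induction on $v$. If $u$ is a lower neighbor of $v$, the two axis edges belonging to $uv$ lead to visits of $u$, which are connected by induction. This connects the visits of $v$ on the two sides of the edge $uv$. If the twins lead lower, all three visits are connected in this way. If they lead higher, the two visits other than $p_v$ are connected in this way, and a semicircle joins one of them to $p_v$. This proves the claim.

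By downward induction in the same way, all visits of $u$ are connected at heights greater than $u-\frac12$, provided the two ends are identified. Therefore
\begin{equation}\label{eq:conn}
\begin{gathered}
\text{for each edge $uv$ with $u<v$, the points $p_u,p_v$ are joined}\\
\text{by a path below $v+\tfrac12$ and by a path above $u-\tfrac12$.}
\end{gathered}
\end{equation}
Here $p_{N+1}$ denotes the identified ends, and the first assertion is void if $v=N+1$.

\step{Step 2: few edges leave an interval.}
The \emph{rank} of a marked edge, and of its two semicircles, is the largest number of marked edges on a directed path that begins with it. Let $\nu_r$ be the number of marked edges of rank $r$. Their branches are disjoint.

Each of these branches contains a directed path with $r$ marked edges. If at least half of these are reversals, the branch contains a reversal of depth exactly $\lceil r/2\rceil$. Otherwise more than half are light. The size of the branch at least halves at each light edge, so in this case it has at least $2^{r/2-1}$ vertices. Hence
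\[
\nu_r\le n_{\lceil r/2\rceil}+2^{1-r/2}N\le CD^2/r^2,\qquad\text{and so}\qquad\sum_r r\nu_r\le CD^2\log N .
\]

Immediately after $p_v$, and again immediately after $q_v$, subdivide the axis by $r$ new vertices, where $r$ is the rank of the marked edge at $v$. Do this for every node $v$. Subdivide further until the number of vertices other than the ends is a power of two. We can arrange that this number is
\[
2^J\le CD^2\log N .
\]

Consider $\ell$ consecutive vertices. The upper semicircles that leave this interval to the right are nested, so their ranks are distinct. Suppose there are $w$ of them. With at most one exception, the new vertices that follow their left endpoints also lie in the interval. Thus $\ell\ge w(w-1)/2$. The same bound holds to the left, and for lower semicircles. Counting the two axis edges as well, we find that
\begin{equation}\label{eq:width}
\text{at most $12\sqrt\ell$ edges leave any $\ell$ consecutive vertices.}
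\end{equation}

\step{Step 3: drawing $G$ in a grid.}
Give each vertex other than the ends an \emph{upper list} of half-edges: the left axis edge, the upper semicircle if there is one, and the right axis edge. Its \emph{lower list} consists of the lower semicircle, if there is one. Concatenate the upper lists from left to right, and likewise the lower lists. The edges of $G$ pair off the entries of each list without crossings. Only the first and last upper entries, which lead to the ends, are unpaired.

A \emph{block} for an interval of vertices is a drawing, in a lattice rectangle, of these vertices, the edges between them, and the half-edges that leave the interval. Vertices are lattice points, and edges and half-edges are lattice paths that meet only at common endpoints. The leaving upper half-edges end on the top side, and the leaving lower half-edges end on the bottom side, each in the order of their list. Nothing else touches the boundary. A block can be enlarged by prolonging these paths.

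A single vertex has a block of bounded size. Its axis half-edges start west and east and then turn north, and its semicircles go north and south.

Suppose that all dyadic intervals of length $2^j$ have blocks of width $a_j$ and height $b_j$. By \eqref{eq:width}, each has at most $w=12\cdot2^{j/2}$ leaving half-edges. We perform two operations.

\emph{Turning.} Prolong the top paths upward by distinct amounts, the leftmost farthest, and then to the right, past the side of the rectangle. Prolong the bottom paths downward, the rightmost farthest, and then to the left. Rotate the picture counterclockwise by a right angle. The order of the paths is preserved, and we obtain a block of width $b_j+O(w)$ and height $a_j+O(1)$.

\emph{Joining.} Place the turned blocks of the two halves of a dyadic interval side by side. Since the pairing has no crossings, the upper edges between the halves pair the last few top paths of the left block with the first few of the right block, in reverse order. Connect these by nested arches, using $O(w)$ new rows, and prolong the other top paths vertically. Do the same at the bottom.

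We obtain
\[
a_{j+1}\le2b_j+C2^{j/2},\qquad b_{j+1}\le a_j+C2^{j/2}.
\]
So $s_j=\max(a_j,\sqrt2\,b_j)$ satisfies $s_{j+1}\le\sqrt2\,s_j+C2^{j/2}$, and
\[
s_J\le C(J+1)2^{J/2}\le CD(\log N)^{3/2}.
\]
Put the final block inside $[-m,m]^2$, with $3\le m\le CD(\log N)^{3/2}$. Prolong its two top paths to the row $m+1$, and place the ends there. At each $p_v$ with $v$ a node, the two axis edges still leave in opposite directions, and the two semicircles leave in the other two directions.

\step{Step 4: filling in the values.}
We first allow real values. Outside $\Lambda$, put $h(i,j)=H'+i^2+j^2$, where $H'=N+1$. All values in $\Lambda$ will be distinct and less than $H'$. At the visits in $\Lambda$, use the heights from Step 1. Choose values at the other lattice points of $G$ so that $h$ is strictly monotone along each edge of the original, unsubdivided graph.

Suppose that some points have no value yet, and let $K$ be a connected component of the set of such points. Since $K$ is finite and $K\ne\Lambda$, it has two distinct outside neighbors, at least one of them in $\Lambda$. Their values differ. Join them by a simple lattice path with nonempty interior contained in $K$. Give the interior points new values, less than $H'$, that make $h$ strictly monotone along this path. Repeat until $h$ is defined everywhere. Finally, replace the values in $\Lambda$ by their ranks, and $H'$ by $H$. This changes no comparison between values.

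Every lattice point that is not one of the $p_v$ with $v$ a leaf now has a higher and a lower neighbor. Each $p_v$ with $v$ a node is a saddle. Write $N=2s+1$, so that $\Gamma$ has $s$ nodes and $s+1$ leaves other than the root. Then $h$ has at most $s+1$ local extrema and at least $s$ saddles.

We finish with an index count of the kind introduced by Banchoff \cite{Ban}. For a lattice point $p$, let $l(p)$ be the number of its lower neighbors. Let $c(p)$ be the number of unit squares at $p$ in which $p$ is higher than both adjacent corners. The number $1-l(p)+c(p)$ is $1$ at an extremum, $-1$ at a saddle, and $0$ otherwise. Sum it over a box $[-n,n]^2$ with $n>m$. All edges and squares that are counted lie in the box. Each edge of the box is counted once. Each square is counted once, or twice if it is alternating. Euler's formula gives
\[
\#\{\text{extrema}\}-\#\{\text{saddles}\}=1+\#\{\text{alternating squares}\}.
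\]
The left side is at most $1$. So there are no alternating squares, and the critical points are exactly $p_1,\dots,p_N$.

Property (a) follows, since the axis edges at a leaf $p_v$ determine which kind of extremum it is. The two semicircles at $p_v$ give (b). Property (c) follows from \eqref{eq:conn}, because the two ends can be joined to each other and to infinity outside $\Lambda$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:poly}}
Let $M$ be the maximum of $h$ on $[-10m,10m]^2$, so that $m^2\le M\le Cm^2$. Put $\theta=1/(8M)$.

\step{Step 1: definition of $F$.}
Fix a smooth even probability density $\psi_0$ supported in $[-\frac1{32},\frac1{32}]$. Let $k\ge5$ be an integer, to be chosen in Step 3. Let $\psi$ be the convolution of $\psi_0$ with $k$ copies of the uniform density on $[-\frac1{32k},\frac1{32k}]$; such kernels are classical \cite[\S1.3]{Hor}. Then $\psi$ is an even probability density supported in $[-\frac1{16},\frac1{16}]$, and
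\begin{equation}\label{eq:decay}
\|\psi'\|_1\le C,\qquad |\widehat\psi(\omega)|\le\min\{1,(32k/|\omega|)^k\}.
\end{equation}
Put $\Psi(x,y)=\psi(x)\psi(y)$.

Let $b:\R\to\R$ be the continuous function that equals $i$ on $[i-\frac14,i+\frac14]$ for each $i\in\Z$ and is affine in between. Put $\beta=b*\psi$. Then $\beta=i$ on $[i-\frac3{16},i+\frac3{16}]$, and $\beta(i\pm\frac5{16})=i\pm\frac18$. Also $\beta'$ is nondecreasing on $[i,i+\frac12]$, which with symmetry gives $\beta'\ge\dist(\beta,\Z)$. So the intervals
\[
X_i=\{x:|\beta(x)-i|\le\theta\}
\]
satisfy $X_i\subset[i-\frac5{16},i+\frac5{16}]$, and $\beta'\ge\theta$ outside their union $X$.

For a lattice point $p=(i,j)$, choose $g_p^1(t)$ from $\{\pm t,\pm t^2\}$ so that, on each side of $0$, its derivative has the sign of the slope of $h$ on the horizontal edge on that side of $p$. Choose $g_p^2$ in the same way for the vertical edges. Both are quadratic exactly when $p$ is critical. On the unit square centered at $p$, put
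\[
g(x,y)=g^1_p(x-i)+g^2_p(y-j).
\]
By \eqref{eq:decay}, $|g*\Psi|+|\nabla(g*\Psi)|\le C_0$ for an absolute constant $C_0\ge1$. On $X_i\times X_j$, the functions $g*\Psi$ and $g$ differ by a constant.

Let $L$ be the interpolation of $h$ that is affine in each variable on every unit lattice square. Put $\eta=\theta/(4C_0)$, and define
\[
F_0(x,y)=L(b(x),b(y))+\eta\,g(x,y),\qquad F=F_0*\Psi .
\]
If $x$ is within $\frac1{16}$ of $[i,i+1]$, then $b(x)\in[i,i+1]$, where $L$ is affine in its first variable. The same holds for $y$. Therefore
\[
F(x,y)=L(\beta(x),\beta(y))+\eta\,(g*\Psi)(x,y).
\]
The last term and its gradient are bounded by $\theta/4$. In particular $|F-h|<1/4$ on $\Z^2$, and $F$ tends to infinity.

\step{Step 2: the critical points of $F$.}
On every unit lattice square, the mixed derivative of $L$ is at most $2M$ in modulus; it vanishes on squares disjoint from $\Lambda$. So if $y\in X_j$, then $\partial_1L(\beta(x),\beta(y))$ is within $\frac14$ of the slope of $h$ on the edge of row $j$ that contains $(x,j)$. This slope is a nonzero integer. There are three cases, up to exchanging $x$ and $y$.
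\begin{itemize}
\item If $x\in X_i$ and $y\in X_j$, both terms of $\partial_xF$ have weakly the sign of this slope. Hence $|\partial_xF|\ge\eta\,|(g_p^1)'(x-i)|$, where $p=(i,j)$. The same holds for $\partial_yF$ and $g_p^2$.
\item If $x\notin X$ and $y\in X_j$, then $\partial_xF$ has the sign of this slope, and $|\partial_xF|\ge\frac34\theta-\frac14\theta$.
\item Let $x,y\notin X$. The lattice square containing $(x,y)$ is not alternating, so its two horizontal slopes or its two vertical slopes have the same sign. One partial derivative of $L$ is then at least $1$ in modulus throughout the square, and $|\nabla F|\ge\frac34\theta$.
\end{itemize}
The first two cases show that $F$ is strictly monotone along lattice edges. On the square of half-side $\frac3{16}$ about a critical point $(i,j)$ of $h$,
\begin{equation}\label{eq:local}
F=\text{const}+\eta\bigl(\pm(x-i)^2\pm(y-j)^2\bigr),
\end{equation}
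with signs given by the kind of the critical point. Outside these squares, $|\nabla F|\ge\eta/4$. The critical points of $h$ lie in $\Lambda$, so the critical values of $F$ are distinct. Thus $F$ is a landscape satisfying (i) and (ii).

Where $\max(|x|,|y|)\ge2m$, the function $F$ depends only on values of $h$ outside $\Lambda$. There it is a function of $x$ plus a function of $y$. The first two cases, applied on the line $y=0$, then give
\begin{equation}\label{eq:outward}
\sgn(x)\,\partial_xF\ge\eta\qquad\text{if }|x|\ge\max(|y|,2m),
\end{equation}
and the same holds with $x$ and $y$ exchanged.

\step{Step 3: approximation by a polynomial.}
Let $F_1$ be equal to $F_0$ on $[-9m,9m]^2$ and zero elsewhere. Then $|\widehat F_1|\le CM^2$, and for $z\in[-8m,8m]^2$,
\[
F(z)=(2\pi)^{-2}\int_{\R^2}\widehat F_1(\omega)\widehat\Psi(\omega)e^{i\omega\cdot z}\,d\omega .
\]
Put $n=2^{13}km$. Restrict the integral to $|\omega|_\infty\le64k$, and replace the exponential by its Taylor polynomial of degree $n$. This defines a real polynomial $P_0$ of degree at most $n$.

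By \eqref{eq:decay}, the restriction changes the function by at most $CM^2k^42^{-k}$ in the $C^2$ norm. For the remaining $\omega$ we have $|\omega\cdot z|\le\frac n8\cdot\frac{|z|_\infty}{8m}$. Taylor's formula therefore gives
\begin{align*}
\|P_0-F\|_{C^2([-8m,8m]^2)}&\le CM^2k^42^{-k},\\
|\nabla P_0(z)|&\le CM^2k^3e^{n/8}\bigl(|z|_\infty/8m\bigr)^n\qquad\text{for }|z|_\infty\ge8m .
\end{align*}
Since $\eta\ge c/M$ does not depend on $k$, we can choose $k\le C\log M$ so that the first bound is at most $\eta/1000$, and the factor $CM^2k^3$ in the second is at most $2^k$. Put
\[
P(x,y)=P_0(x,y)+(x/4m)^{2n}+(y/4m)^{2n}.
\]
This polynomial tends to infinity, and its degree is $2n\le Cm\log m$.

On $[-2m,2m]^2$ the added terms have $C^2$ norm at most $Cn^24^{-n}$. So $P$ is within $\eta/100$ of $F$ in $C^2$ there. Next let $|x|\ge\max(|y|,2m)$. We claim that $\sgn(x)\,\partial_xP>0$. For $|x|\le8m$ this follows from \eqref{eq:outward}. For $|x|\ge8m$ the added term contributes at least $2^{2n-1}(|x|/8m)^n$, which exceeds $|\nabla P_0|$. The same holds with $x$ and $y$ exchanged.

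Consider the functions $(1-t)F+tP$ for $0\le t\le1$. They tend to infinity uniformly and have no critical points outside $[-2m,2m]^2$. By \eqref{eq:local} and the gradient bound in Step 2, each has exactly one critical point near each critical point of $F$, and no others. These points are nondegenerate, and their values remain distinct. The Morse tree is constant along such a family, which proves (iii). \hfill$\square$

\section{A uniformly random Morse tree: proof of Theorem \ref{thm:random}}\label{S:random}

Put $a_N=|MT_N|/N!$ for odd $N$, and $a_N=0$ for even $N$. By \cite[Thm.\ 1.2]{DELM}, there is a constant $\rho>0$ such that
\begin{equation}\label{eq:count}
c\,\rho^{-N}N^{-3/2}\le a_N\le C\rho^{-N}N^{-3/2}\qquad(N\text{ odd}).
\end{equation}
(The constant called $\rho$ in \cite{DELM} is our $\rho^{-2}$.) We use this to bound the heights of all branches at once. Bounds of the same Gaussian form for Galton--Watson trees are proved in \cite{ADJ}.

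\begin{prop}\label{prop:height}
With probability at least $1-1/N$, the following holds for all $\ell\ge1$. Every branch of $\Gamma_N$ that contains an edge $\ell$ generations beyond its first edge has at least $c\,\ell^2/\log N$ vertices.
\end{prop}

A reversal of depth $r\ge2$ has such a branch with $\ell=r-1$, and these $n_r$ branches are disjoint. So on the event in Proposition \ref{prop:height}, $n_r(r-1)^2\le CN\log N$ for all $r$, and $D(\Gamma_N)\le C\sqrt{N\log N}$. Theorem \ref{thm:random} now follows from Theorem \ref{thm:main} and \eqref{eq:bezout}.

\subsection{Proof of Proposition \ref{prop:height}}\mbox{}

\step{Step 1: generating functions.}
Allow real labels in $[0,1]$. Consider branches whose first edge starts at a vertex with label $x$, and which have $s$ further vertices. Let $y_s^+(x)$ and $y_s^-(x)$ be the total Lebesgue measure of those with a rising and a falling first edge, respectively. Explicitly, we sum the volume of the set of admissible labelings over plane binary shapes, with a factor $\frac12$ for each node.

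Each ordering of $s$ labels has volume $1/s!$. So $y_N^-(1)=a_N$, and the normalized measure for $x=1$ induces the uniform distribution on $MT_N$. By monotonicity in $x$ and the symmetry $x\mapsto1-x$, we have $y_s^\pm(x)\le a_s$.

For $0<z\le\rho$, let $Y_z=(Y_z^+,Y_z^-)$, where $Y_z^\pm(x)=\sum_sy_s^\pm(x)z^s$. By \eqref{eq:count}, $Y_z\le C$. For pairs of functions on $[0,1]$, define
\begin{gather*}
(IZ)^+(x)=\int_x^1Z^+,\qquad (IZ)^-(x)=\int_0^xZ^-,\\
B(Y,Z)^\pm=Y^\pm Z^\pm+Y^+Z^-+Y^-Z^+ ,
\end{gather*}
and write $\one=(1,1)$. A rising edge ends either in a leaf or in a node with at least one rising child edge, and similarly for a falling edge. Hence
\begin{equation}\label{eq:fixed}
Y_z=z\,I\bigl(\one+\tfrac12B(Y_z,Y_z)\bigr).
\end{equation}
Let $K_zZ=z\,IB(Y_z,Z)$. This is a positive linear operator. The same decomposition shows that $K_z^\ell Z$ counts branches with a distinguished edge $\ell$ generations beyond the first, where the branch of the distinguished edge has weight $Z$ and each other vertex has weight $z$.

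\step{Step 2: a bound for $K_z$.}
Let $z=(1-\e)\rho$ with $0<\e\le\frac12$, and put $\Delta=Y_\rho-Y_z$. By \eqref{eq:count},
\[
0\le\Delta\le C\sum_{s\ge1}s^{-3/2}\min(1,\e s)\le C\sqrt\e .
\]
Consequently $K_z\Delta\le C\sqrt\e\,I\one$. Subtracting the two instances of \eqref{eq:fixed}, we get $\Delta\ge\rho\e\,I\one+K_z\Delta$. So if $\gamma\in(0,1)$ is a small absolute constant and $\lambda=1+\gamma\sqrt\e$, then
\[
\Delta\ge\tfrac12\rho\e\,I\one+\lambda K_z\Delta .
\]
Iterating gives $\sum_{\ell\ge0}\lambda^\ell K_z^\ell I\one\le C\e^{-1/2}$. Since $K_z\one\le C\,I\one$, we conclude that
\begin{equation}\label{eq:resolvent}
\sum_{\ell\ge0}\lambda^\ell K_z^\ell\one\le C\e^{-1/2}.
\end{equation}

\step{Step 3: the first moment.}
Let $1\le\ell\le s\le N$. Let $w_{s,\ell}$ be the supremum, over $x$ and the two directions, of the measure of the branches with $s$ vertices that contain an edge $\ell$ generations beyond the first. By \eqref{eq:resolvent},
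\[
w_{s,\ell}\le z^{-s}\,\|K_z^\ell Y_z\|_\infty\le C\rho^{-s}e^{2\e s}e^{-\gamma\sqrt\e\,\ell/2}\e^{-1/2}.
\]
Taking $\sqrt\e=\gamma\ell/(8s)$ gives $w_{s,\ell}\le Cs\,\rho^{-s}\exp(-\gamma^2\ell^2/32s)$.

Now take $\e=1/N$ in \eqref{eq:resolvent}. The trees of size $N$ that contain such a branch have measure at most
\[
z^{-(N-s)}\,w_{s,\ell}\,\Bigl\|\sum_{j\ge0}K_z^j\one\Bigr\|_\infty\le C\rho^{-(N-s)}\sqrt N\,w_{s,\ell}.
\]
Dividing by $a_N$ and using \eqref{eq:count}, we see that their probability is at most $CN^3\exp(-\gamma^2\ell^2/32s)$. There are at most $N^2$ pairs $(s,\ell)$. If $c$ is small enough, the sum over the pairs with $s<c\,\ell^2/\log N$ is at most $1/N$. \hfill$\square$

\section{Trees without reversals: proof of Theorem \ref{thm:lem}}\label{S:lem}

The lower bound is \eqref{eq:bezout}. For the upper bound, we place a polynomial in one variable of degree $N+1$ along the curve $y=x^k$, where $k=\lceil\sqrt{N+1}\,\rceil$.

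The labels of $\Gamma$ decrease away from the root. List the vertices other than the root recursively, placing each node between the lists of its two branches. Leaves and nodes alternate in this list, so it has the form $c_1<c_2>c_3<\dots>c_N$. By Davis's theorem \cite{Davis}, for any such sequence there is a real polynomial $g$ of degree $N+1$ with $N$ real critical points whose values, from left to right, are $c_1,\dots,c_N$. Its degree is even and its leading coefficient is positive. So for small $\delta>0$, the polynomial $\widetilde g=g+\delta x^{2k^2}$ also has exactly $N$ real critical points. They are nondegenerate, and their values are within $1/10$ of the $c_i$.

In $g$, replace each monomial $x^{a+kb}$, where $0\le a<k$, by $x^ay^b$. Here $b\le k$. Call the result $U$, and put
\[
P=(y-x^k)^2+\e\bigl(U+\delta y^{2k}\bigr),\qquad0<\e\le1 .
\]
This polynomial has degree $2k$, and it equals $\e\widetilde g$ on the curve $y=x^k$.

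Let $\xi=x\partial_x+ky\partial_y$, so that $\xi(y-x^k)=k(y-x^k)$. Both $U$ and $\xi U$ contain only monomials $x^ay^b$ with $a<k$ and $b\le k$. So both are bounded in modulus by $\frac\delta2y^{2k}+A(1+x^{2k-2})$, where $A$ depends on $g$ and $\delta$ but not on $\e$. Hence both $P$ and $\xi P$ are at least
\[
\e\Bigl((y-x^k)^2+\tfrac\delta2y^{2k}-A(1+x^{2k-2})\Bigr).
\]
The expression in the large parentheses tends to infinity. So $P$ tends to infinity, and its critical points lie in a compact set that does not depend on $\e$.

In the coordinates $x$ and $w=y-x^k$, we have $P=w^2+\e V(x,w)$ with $V(x,0)=\widetilde g(x)$. Work on a large fixed rectangle and let $\e\to0$. The equation $\partial_wP=0$ defines a curve $w=w_\e(x)$, with $w_\e=O(\e)$ in $C^2$. Along this curve $\partial_w^2P>0$, and $P/\e$ converges to $\widetilde g$ in $C^2$. For small $\e$, therefore, $P$ has exactly $N$ critical points. There is a minimum for each minimum of $\widetilde g$ and a saddle for each maximum, all are nondegenerate, and their values are in the same order as the $c_i$.

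Let $T$ be the Morse tree of $P$. Since $P$ has no local maximum, no vertex of $T$ has two higher neighbors. Otherwise two increasing paths would end at different leaves, and one of these would not be the root. So each vertex has the same numbers of lower and of higher neighbors in $T$ as in $\Gamma$. Moreover, the lowest vertex of any path in $T$ is one of its endpoints.

Let $uv$ be an edge of $\Gamma$ with $u<v\le N$. The entries between $u$ and $v$ in our list are descendants of $v$, and so are less than $v$. The curve $w=w_\e(x)$ thus joins the critical points $u$ and $v$ without rising above the critical value of $v$. Hence the path from $u$ to $v$ in $T$ stays in $[u,v]$. This also holds for the root edge, where the upper bound is automatic. By Lemma \ref{lem:recog}, $T=\Gamma$. \hfill$\square$

\end{document}
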